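# Entropy and Lyapunov exponents of random endomorphisms of $\mathbb P^k$: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Thélin proved that the Green measure of an ergodic random sequence of endomorphisms of $\mathbb P^k$ of degree $d$ has maximal fibre entropy $k\log d$, and that its Lyapunov exponents are at least $\frac12\log d$. We give a short, self-contained proof under the same hypothesis. The exponent bound follows from Cramer's rule, Jensen's inequality and one integration by parts. The upper bound on entropy follows from the invertibility of a diagonally dominant matrix.

## 1. Introduction

### The theorem

Fix $k\ge1$ and $d\ge2$. Let $V$ be the space of homogeneous polynomial maps $\mathbb C^{k+1}\to\mathbb C^{k+1}$ of degree $d$, with a Hermitian norm. Let $\mathcal M\subset\mathbb P(V)$ consist of the classes of maps that vanish at some $z\neq0$. Its complement is the space of endomorphisms of $\mathbb P^k$ of degree $d$. All projective spaces carry the Fubini–Study metric.

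Let $\sigma$ be an ergodic measure-preserving map of a probability space $(\Omega,\Lambda)$, not necessarily invertible. Let $t\mapsto f_t\in\mathbb P(V)$ be measurable, put $\delta_t=\operatorname{dist}(f_t,\mathcal M)$, and assume
$$\int\log\delta_t\,d\Lambda(t)>-\infty. \tag{H}$$
The setting of [dT2] is the case $\Omega=\mathbb P(V)$, $f_t=t$. Write
$$f_t^n=f_{\sigma^{n-1}t}\circ\dots\circ f_t,\qquad \tau(t,x)=(\sigma t,f_t(x)).$$
Let $\omega=dd^c\log|z|$ be the Fubini–Study form, with $dd^c=\frac i\pi\partial\bar\partial$, so that $\int\omega^k=1$. The Green measures, constructed in §2, are
$$\mu_t=\lim_{n\to\infty} d^{-kn}(f_t^n)^*\omega^k,\qquad d\alpha(t,x)=d\mu_t(x)\,d\Lambda(t).$$

For a partition or cover $\xi$ of $\mathbb P^k$, put $\xi^n_t=\bigvee_{i=0}^{n-1}(f^i_t)^{-1}\xi$. For a finite Borel partition $\xi$ and an open cover $\mathcal U$, set
$$h(\xi)=\lim\tfrac1nH_{\mu_t}(\xi_t^n),\qquad h(\mathcal U)=\lim\tfrac1n\log N(\mathcal U^n_t),$$
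where $N$ is the least size of a subcover. By Kingman's theorem these limits exist and are constant almost everywhere. The *mixed* (or fibre) entropy is $h_{\rm mix}=\sup_\xi h(\xi)$. The *random topological entropy* is $h_{\rm top}=\sup_{\mathcal U}h(\mathcal U)$.

The Lyapunov exponents of $\alpha$ are the almost sure limits $\lambda_j=\lim\frac1n\log s_j(Df^n_t(x))\in[-\infty,\infty)$, where $s_1\ge\dots\ge s_k$ are the singular values. They exist by Oseledets' theorem and (2) below. Reading the derivative in bounded charts over the natural extension, as [dT2] does, gives the same numbers.

**Theorem** (De Thélin [dT2]). *Assume (H). Then:*

* **(a)** *every Lyapunov exponent of $\alpha$ is at least $\frac12\log d$;*
* **(b)** $h_{\rm mix}=h_{\rm top}=k\log d$;
* **(c)** *$\alpha$ is $\tau$-invariant and ergodic, and it is mixing if $\Lambda$ is.*

### Previous proofs

For a single map, (a) is due to Briend and Duval [BD1]. The shortest proofs I know first construct many inverse branches of $f^n$ on a fixed ball, then bound the diameters of their images, and then apply Cauchy's inequality; see [BD2, DS1, DS2, DNT]. The work lies in constructing the branches while controlling the postcritical set.

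For random maps, [dT2] deduces (a) from (b) by the method of [dT3]. That proof uses a random Brin–Katok theorem, Pesin charts, a non-invertible graph transform, and a volume estimate for approximate stable manifolds.

The upper bound in (b) is due to Gromov [Gr] for a single map. He applies Lelong's inequality to the variety of orbit segments in $(\mathbb P^k)^n$ and computes its volume in cohomology. The same argument is used in [dT2] and, for random surface automorphisms, in the recent paper [Co]. For the other two inequalities in (b), [dT2] refers to Kifer [Ki] and to Jonsson's treatment of $k=1$ [Jo].

### What is new

The two geometric arguments above are replaced by direct computations. To my knowledge both are new even for a single map.

1. **Exponents (§3).** For an explicit $G\in L^1(\Lambda)$, almost every $t$ and every $n$, we prove
$$\int\log\Big(1+d^n\big\|(Df^n_t)^{-1}\big\|^2\Big)\,d\mu_t\ \le\ \log(k+1)+4k(k+1)\,G(\sigma^nt). \tag{1}$$
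Norms of linear maps are Hilbert–Schmidt norms. Part (a) follows by Fatou's lemma. The proof uses no inverse branches, Pesin theory, entropy, or ergodicity of $\alpha$. The estimate is also sharper than (a), since it has no $e^{o(n)}$ loss. (For a single map, related bounds on sets of large measure were obtained from inverse branches in [BeD].)

2. **Topological entropy (§4.1).** We bound the size of a separated set by the dimension of a space of polynomials, using only linear algebra.

The remaining steps are short forms of classical arguments, credited where they occur and proved in full. No result of [dT1] or [dT2] is used. We assume the ergodic theorems and textbook facts about conditional entropy and plurisubharmonic (psh) functions. One such fact is that summing over the fibres of a finite proper holomorphic map between manifolds of equal dimension, with multiplicity, preserves continuity and plurisubharmonicity.

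## 2. The Green measures

Below, $C$ denotes constants independent of $t$. Let $P_t\in V$ be a lift of $f_t\notin\mathcal M$ of norm one, and let $|z|=1$. The map $P_t-\langle\,\cdot\,,z\rangle^dP_t(z)$ vanishes at $z$. It is nonzero because it equals $P_t$ on $z^\perp$. So its class lies in $\mathcal M$, and therefore $\delta_t\le C|P_t(z)|$. Also $|P_t(z)|\le C$ and $\|DP_t(z)\|\le C$.

Hence the smooth function $u_t=d^{-1}\log|P_t(z)|-\log|z|$ on $\mathbb P^k$ and the derivative of $f_t$ satisfy
$$\operatorname{osc}u_t\le\log(C/\delta_t),\qquad \|Df_t\|\le C/\delta_t, \tag{2}$$
where $\operatorname{osc}=\max-\min$. By (H), the function
$$G(t)=\sum_{i\ge0}d^{-i}\operatorname{osc}u_{\sigma^it}$$
is integrable. From now on $t$ lies in the forward-invariant set of full measure where no $f_{\sigma^it}$ is in $\mathcal M$ and $G(t)<\infty$.

For $m>0$, let $\mathcal P_m$ be the set of continuous functions $v:\mathbb P^k\to[-\infty,\infty)$, $v\not\equiv-\infty$, such that $v+m\log|z|$ is psh on $\mathbb C^{k+1}\setminus\{0\}$. Such a $v$ is Lebesgue integrable and satisfies $dd^cv+m\omega\ge0$. Every smooth real function lies in some $\mathcal P_m$. If $A$ is a nonzero vector of homogeneous polynomials of degree $m$, then
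$$v_A:=\log\big(|A(z)|/|z|^m\big)\in\mathcal P_m .$$

Put $\theta_n=\theta_{t,n}=d^{-n}(f^n_t)^*\omega$. These are smooth semipositive forms cohomologous to $\omega$. The following lemma is the usual Chern–Levine–Nirenberg integration by parts; compare [DS2, dT1].

**Lemma.** *The probability measures $\theta_n^k$ converge weakly to a measure $\mu_t$. For all $v\in\mathcal P_m$ and $n\ge0$,*
$$\Big|\int v\,d\mu_t-\int v\,\theta_n^k\Big|\le km\,d^{-n}\,G(\sigma^nt). \tag{3}$$

*Proof.* Since $d^{-1}f_t^*\omega=\omega+dd^cu_t$, we have $\theta_{i+1}-\theta_i=dd^cg$ with $g=d^{-i}u_{\sigma^it}\circ f^i_t$. Put $\Theta=\sum_{j=0}^{k-1}\theta_{i+1}^j\wedge\theta_i^{k-1-j}$, which is smooth, closed and positive. Then
$$\int v\,(\theta_{i+1}^k-\theta_i^k)=\int v\,dd^cg\wedge\Theta=\int g\,(dd^cv+m\omega)\wedge\Theta-\int g\,m\omega\wedge\Theta .$$
On the right, $g$ is integrated against two positive measures of the same mass $km$. So the difference has modulus at most $km\operatorname{osc}g$. Summing over $n\le i<p$ gives (3) with $\theta_p^k$ in place of $\mu_t$.

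The quantity $d^{-n}G(\sigma^nt)$ is a tail of the series $G(t)$, so it tends to $0$. Taking $v$ smooth shows that $\theta_p^k$ converges weakly. Then (3) follows for finite-valued $v\in\mathcal P_m$. For general $v$, apply it to $\max(v,-j)\in\mathcal P_m$ and use monotone convergence as $j\to\infty$. ∎

In particular each $v_A$ is $\mu_t$-integrable, so $\mu_t$ gives no mass to algebraic hypersurfaces. The map $t\mapsto\mu_t$ is measurable, being a limit of measurable maps. The potentials of $\theta_n$ converge uniformly, so $\mu_t$ is the measure $(\lim\theta_n)^k$ of [dT2].

Let $F=f_t^n$ and $q=d^n$. Define $L_F\psi(y)=q^{-k}\sum_{F(x)=y}\psi(x)$, counting multiplicity. For continuous $\psi$, a change of variables gives $\int\psi\,\theta_{t,n+p}^k=\int L_F\psi\;\theta^k_{\sigma^nt,p}$. Letting $p\to\infty$ gives $\int\psi\,d\mu_t=\int L_F\psi\,d\mu_{\sigma^nt}$. This is an equality of measures, so it extends to bounded Borel functions. Applied to $(\varphi\circ F)\psi$, it reads
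$$\int(\varphi\circ F)\,\psi\,d\mu_t=\int\varphi\,L_F\psi\,d\mu_{\sigma^nt}. \tag{4}$$
Taking $\psi=1$ gives $(f_t^n)_*\mu_t=\mu_{\sigma^nt}$. Hence $\alpha$ is $\tau$-invariant.

## 3. Lyapunov exponents: proof of (a)

Keep $F=f^n_t$ and $q=d^n$, and put
$$\phi_n=\log\big(1+q\|(DF)^{-1}\|^2\big).$$
We first bound the integral of $\phi_n$ against $\theta_n^k$. We then write $\phi_n$ in terms of polynomials of degree $O(q)$. By (3), passing from $\theta^k_n$ to $\mu_t$ will cost only a constant multiple of $G(\sigma^nt)$.

**Step 1: the smooth measure.** Let $s_1,\dots,s_k$ be the singular values of $DF$ at a non-critical point. Diagonalising $F^*\omega$ with respect to $\omega$ gives
$$\|(DF)^{-1}\|^2\,(F^*\omega)^k=\Big(\sum_j\prod_{i\ne j}s_i^2\Big)\,\omega^k=k\,\omega\wedge(F^*\omega)^{k-1}.$$
Since $F^*\omega=q\theta_n$, it follows that
$$\int q\|(DF)^{-1}\|^2\,\theta_n^k=k\int\omega\wedge\theta_n^{k-1}=k.$$
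By Jensen's inequality,
$$\int\phi_n\,\theta^k_n\le\log(k+1). \tag{5}$$

**Step 2: Cramer's rule.** Let $P$ be a homogeneous lift of $F$ and let $J=\det DP$. This is a nonzero homogeneous polynomial of degree $(k+1)(q-1)$. A vector $w\in\mathbb C^{k+1}$ based at $z$ projects to a tangent vector of $\mathbb P^k$ of length $|z\wedge w|/|z|^2$. (The normalisation of the metric does not affect $\|(DF)^{-1}\|$.)

Suppose $J(z)\ne0$. Choose an orthonormal basis $e_0,\dots,e_k$ of $\mathbb C^{k+1}$ with $e_0$ parallel to $P(z)$. The vectors $|P(z)|e_j$ for $1\le j\le k$, based at $P(z)$, project to an orthonormal basis of the tangent space at $F([z])$. Euler's identity $DP(z)z=qP(z)$ gives $z\wedge DP(z)^{-1}e_0=0$. Therefore
$$\|DF([z])^{-1}\|^2=\frac{|P(z)|^2}{|z|^4}\sum_{j=0}^k\big|z\wedge DP(z)^{-1}e_j\big|^2=\frac{|P(z)|^2\,\|W(z)\|^2}{|z|^4\,|J(z)|^2},$$
where $W(z)$ is the linear map $w\mapsto z\wedge\operatorname{adj}(DP(z))\,w$. In the standard bases, the entries of $W$ are homogeneous polynomials of degree $k(q-1)+1$.

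Thus
$$B=J\,z\otimes z\qquad\text{and}\qquad A=\big(B,\ \sqrt q\,P\otimes W\big)$$
are nonzero vectors of homogeneous polynomials of the same degree
$$m=(k+1)(q-1)+2\le(k+1)q,$$
and $1+q\|(DF)^{-1}\|^2=|A|^2/|B|^2$. In other words,
$$\phi_n=2v_A-2v_B\qquad\text{with } v_A,v_B\in\mathcal P_m .$$
This holds off $\{J=0\}$, which is null for both $\mu_t$ and $\theta^k_n$.

**Step 3: conclusion.** Apply (3) to $v_A$ and to $v_B$, and use (5):
$$\int\phi_n\,d\mu_t\le\log(k+1)+4km\,q^{-1}G(\sigma^nt).$$
Since $m\le(k+1)q$, this proves (1).

Integrating in $t$ shows that $\int\phi_n\,d\alpha$ is bounded independently of $n$. As $\phi_n\ge0$, Fatou's lemma gives $\liminf\phi_n/n=0$ almost everywhere for $\alpha$. On the other hand,
$$\frac{\phi_n}{n}\ \ge\ \log d-\frac2n\log s_k(Df^n_t)\ \longrightarrow\ \log d-2\lambda_k .$$
Hence $\lambda_k\ge\frac12\log d$. ∎

## 4. Entropy: proof of (b)

### 4.1. $h_{\rm top}\le k\log d$

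We use the fact that a matrix close to the identity has full rank, a device familiar from coding theory (see [Al]). Normalise the distance so that
$$\cos\operatorname{dist}([z],[w])=\frac{|\langle z,w\rangle|}{|z|\,|w|},$$
and put $\operatorname{dist}_n(x,y)=\max_{0\le i<n}\operatorname{dist}(f^i_tx,f^i_ty)$.

Given an open cover $\mathcal U$, choose $\varepsilon\in(0,\pi/2)$ such that every open $\varepsilon$-ball lies in a member of $\mathcal U$. Put $\rho=\cos\varepsilon$ and fix an integer $a\ge1$ with $\rho^ad^k<1$. Set
$$m=an,\qquad M=(md^n)^k .$$
Take $n$ so large that $M\rho^m=(an)^k(\rho^ad^k)^n<1$.

*Claim. A set whose points are at mutual $\operatorname{dist}_n$-distance at least $\varepsilon$ has at most $M$ points.*

Suppose $x_0,\dots,x_M$ is such a set, with $x_j=[z_j]$. Let $Q_i$ be a homogeneous lift of $f^i_t$, and define
$$R_j(z)=\prod_{i=0}^{n-1}\big\langle Q_i(z),Q_i(z_j)\big\rangle^m,\qquad 0\le j\le M .$$
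These are homogeneous polynomials of degree $m(1+d+\dots+d^{n-1})<md^n$. A monomial of that degree is determined by $k$ of its exponents, so there are at most $M$ such monomials. Hence the $M+1$ polynomials $R_j$ are linearly dependent, and the matrix
$$\Gamma_{jl}=\frac{R_j(z_l)}{\sqrt{R_j(z_j)\,R_l(z_l)}}$$
is singular. But $\Gamma_{jj}=1$, and for $j\neq l$,
$$|\Gamma_{jl}|=\prod_{i=0}^{n-1}\cos^m\operatorname{dist}(f^i_tx_j,f^i_tx_l)\le\rho^m<1/M .$$
So $\Gamma$ is strictly diagonally dominant, hence invertible. This contradiction proves the claim.

The open $\operatorname{dist}_n$-balls of radius $\varepsilon$ about the points of a maximal such set cover $\mathbb P^k$. Each lies in a member of $\mathcal U^n_t$. Thus $N(\mathcal U^n_t)\le(an)^kd^{kn}$, and $h(\mathcal U)\le k\log d$. ∎

### 4.2. $h_{\rm mix}\le h_{\rm top}$

This is the easy half of the variational principle; compare [Mi, Ki]. Let $\xi=\{E_1,\dots,E_p\}$ be a partition, let $\varepsilon>0$, and put $\bar\mu=\int\mu_t\,d\Lambda$. By inner regularity there are compact sets $K_j\subset E_j$, with union $K$, such that the partition
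$$\zeta=\{K,\ E_1\setminus K_1,\ \dots,\ E_p\setminus K_p\}$$
has $H_{\bar\mu}(\zeta)<\varepsilon$. The sets $K_j\cup(\mathbb P^k\setminus K)$ form an open cover $\mathcal U$. The intersection of a member of $\mathcal U$ with an atom of $\zeta$ lies in a single atom of $\xi$.

Make a smallest subcover of $\mathcal U^n_t$ disjoint, obtaining a partition $\eta$. Then $\eta\vee\zeta^n_t$ refines $\xi^n_t$, so
$$H_{\mu_t}(\xi^n_t)\le\log N(\mathcal U^n_t)+\sum_{i=0}^{n-1}H_{\mu_{\sigma^it}}(\zeta).$$
Divide by $n$. Birkhoff's theorem and the concavity of $\nu\mapsto H_\nu(\zeta)$ give
$$h(\xi)\le h(\mathcal U)+H_{\bar\mu}(\zeta)\le h_{\rm top}+\varepsilon.\qquad∎$$

### 4.3. $h_{\rm mix}\ge k\log d$

This is the Jacobian argument of Rokhlin and Parry [Pa]. Let $\nu_{t,y}$ be the uniform probability on $f_t^{-1}(y)$, counted with multiplicity. Identity (4) with $n=1$ says that, under $\mu_t$, the conditional law of $x$ given $f_t(x)=y$ is $\nu_{t,y}$.

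We have $\xi^{n+1}_t=\xi\vee f_t^{-1}\xi^n_{\sigma t}$. Conditioning on the point $f_t(x)$, rather than on its atom in $\xi^n_{\sigma t}$, can only decrease entropy. So
$$H_{\mu_t}(\xi^{n+1}_t)-H_{\mu_{\sigma t}}(\xi^n_{\sigma t})=H_{\mu_t}\big(\xi\,\big|\,f_t^{-1}\xi^n_{\sigma t}\big)\ge\int H_{\nu_{t,y}}(\xi)\,d\mu_{\sigma t}(y).$$
Telescoping along the orbit of $t$ and applying Birkhoff's theorem, we get
$$h(\xi)\ge\iint H_{\nu_{t,y}}(\xi)\,d\mu_{\sigma t}(y)\,d\Lambda(t).$$

The critical values of $f_t$ lie in a hypersurface, so $\mu_{\sigma t}$-almost every $y$ has $d^k$ distinct preimages. For such $y$, we have $H_{\nu_{t,y}}(\xi)=k\log d$ once the atoms of $\xi$ have small enough diameter. Apply Fatou's lemma to a sequence of partitions whose mesh tends to $0$. This gives $h_{\rm mix}\ge k\log d$ and completes the proof of (b). ∎

## 5. Ergodicity and mixing: proof of (c)

We use the transfer operator, as in [DS2, dT1]. Write $\mu_t(v)=\int v\,d\mu_t$. A standard fact about psh functions [GZ, Ch. 8] is that
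$$\int(\max v-v)\,\omega^k\le c_km\qquad\text{for all }v\in\mathcal P_m,$$
where $c_k$ depends only on $k$. By (3) with $n=0$, we get $\mu_t(\max v-v)\le m(c_k+kG(t))$. Hence
$$\|v-\mu_t(v)\|_{L^1(\mu_t)}\le2m\,\big(c_k+kG(t)\big). \tag{6}$$

Let $F=f^n_t$, with degree $q=d^n$ and lift $P$. Then $P$ is a finite proper self-map of $\mathbb C^{k+1}\setminus\{0\}$ of topological degree $q^{k+1}$. For smooth $\psi\in\mathcal P_1$, put
$$w_\psi([y])=q^{-k-1}\sum_{P(z)=y}\big(\psi([z])+\log|z|\big)-q^{-1}\log|y| .$$
By homogeneity this is well defined on $\mathbb P^k$. The sum is continuous and psh in $y$, so $w_\psi\in\mathcal P_{1/q}$.

Each point of $F^{-1}([y])$ has $q$ lifts in $P^{-1}(y)$, so $L_F\psi=w_\psi-w_0$. By (4), $\mu_{\sigma^nt}(L_F\psi)=\mu_t(\psi)$. Applying (6) at $\sigma^nt$ to $w_\psi$ and $w_0$ gives
$$\|L_F\psi-\mu_t(\psi)\|_{L^1(\mu_{\sigma^nt})}\le4d^{-n}\big(c_k+kG(\sigma^nt)\big). \tag{7}$$

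Let $\Phi$ be bounded and measurable on $\Omega\times\mathbb P^k$. Let $\Psi(t,x)=\chi(t)\psi(x)$, with $\chi$ bounded and measurable and $\psi$ as above. Write $\bar\Phi(t)=\mu_t(\Phi(t,\cdot))$, and define $\bar\Psi$ likewise. By (4), (7) and the integrability of $G$,
$$\int(\Phi\circ\tau^n)\,\Psi\,d\alpha=\int(\bar\Phi\circ\sigma^n)\,\bar\Psi\,d\Lambda+O(d^{-n}).$$
Since $\Lambda$ is ergodic, the right side tends to $\int\Phi\,d\alpha\int\Psi\,d\alpha$ in the Cesàro sense. If $\Lambda$ is mixing, it converges in the ordinary sense.

Every smooth real function is a multiple of one in $\mathcal P_1$, so the functions $\Psi$ span a dense subspace of $L^1(\alpha)$. The same convergence therefore holds for all $\Psi\in L^1(\alpha)$. Thus $\alpha$ is ergodic, and it is mixing when $\Lambda$ is. ∎
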